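\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PG{\mathrm{PG}}
\def\Gal{\mathrm{Gal}}
\def\id{\mathrm{id}}
\def\fq{{\mathbb F}_q}
\def\fqn{{\mathbb F}_{q^n}}
\def\fqnt{{\mathbb F}_{q^{nt}}}
\def\ff{{\underline{f}}}

\title{Linear sets of $h$-pseudoregulus type\\ from their transversal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Napolitano, Polverino, Zini and Zullo proved that every linear set of $h$-pseudoregulus type is defined by semilinear maps between its transversal spaces. Their proof lifts the linear set to a subgeometry and reconstructs the director spaces of a Desarguesian spread. We give a short proof which stays in the original space and uses only counting and the fact that an additive map preserving every one-dimensional subspace is a scalar. The description by director spaces becomes a corollary, and two requirements in the definition turn out to be superfluous. We also prove directly, without rank metric codes, that such a linear set is maximum $h$-scattered exactly when its exponents form a Moore exponent set.
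\end{abstract}

\section{Introduction}

Fix a prime power $q$ and an extension $\fqn$ of the finite field $\fq$. An $\fq$-linear set of $\PG(r-1,q^n)$ consists of the points defined by an $\fq$-subspace of the underlying vector space. Such sets occur in the study of blocking sets, semifields and rank metric codes; see \cite{Polverino,CMPZ}.

Maximum scattered linear sets of pseudoregulus type were studied for $n=3$ in \cite{MPT,LV}, and classified for every $n$ by Lunardon, Marino, Polverino and Trombetti \cite[Theorem 3.12]{LMPT}. Napolitano, Polverino, Zini and Zullo \cite{NPZZ} introduced the wider family of linear sets of \emph{$h$-pseudoregulus type} in $\PG((h+1)t-1,q^n)$. Their main theorem \cite[Theorem 3.6]{NPZZ} states that each of them has the form
\[
\{\langle w+f_2(w)+\dots+f_{h+1}(w)\rangle_{\fqn} : w\in W_1\setminus\{0\}\},
\]
where $W_1,\dots,W_{h+1}$ define the transversal spaces and the $f_i\colon W_1\to W_i$ are strictly semilinear bijections with distinct companion automorphisms.

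The proofs in \cite{LMPT} and \cite{NPZZ}, the only ones known to us, follow the same route. By the Lunardon--Polverino theorem \cite{LP}, the linear set is a projection of a subgeometry of $\PG(nt-1,q^n)$, and the pseudoregulus lifts to a spread of that subgeometry. Intersecting Galois conjugates of suitable subspaces shows that the spread is Desarguesian. The uniqueness of its director spaces then locates the vertex, and the maps $f_i$ appear after a change of axis.

Our aim is to show that none of these steps is needed. The definition says that the underlying $\fq$-subspace is the graph of $\fq$-linear bijections $f_i\colon W_1\to W_i$. The weight condition makes each $f_i$ send points to points, so that $f_i$ is semilinear. Two equal companion automorphisms would confine the linear set to a proper subspace. In detail, we give:
\begin{itemize}
\item a direct proof of the main theorem of \cite{NPZZ}, for all $q$, $n$, $t$ and $h$ (Theorem \ref{th:main}), which also works under weaker hypotheses (Remark \ref{rem:weaker});
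\item the description by director spaces, as a consequence (Corollary \ref{cor:proj});
\item a direct proof of the characterization of the maximum $h$-scattered members of the family (Theorem \ref{th:moore}).
\end{itemize}
The tools are classical, and we credit them where they are used. What we contribute is the shorter route to these statements.

Section \ref{sec:prelim} fixes the terminology and proves a lemma on additive maps. Section \ref{sec:pseudo} treats the examples and then the main theorem. The complete proof of the latter consists of Lemma \ref{lem:scalar}, Remark \ref{rem:count} and the three steps following Theorem \ref{th:main}. Section \ref{sec:scatt} concerns the $h$-scattered case. No result of \cite{NPZZ} is used.

\section{Preliminaries}\label{sec:prelim}

Unless $\fq$ is mentioned, the words linear, independent and span, and the symbol $\langle\cdot\rangle$, refer to $\fqn$. We write $W^*=W\setminus\{0\}$.

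\subsection{Linear sets and Moore exponent sets}

Let $\Lambda=\PG(V)=\PG(r-1,q^n)$. An $\fq$-subspace $U$ of $V$ defines the \emph{linear set} $L_U=\{\langle u\rangle: u\in U^*\}$ of \emph{rank} $\dim_{\fq}U$. The \emph{weight} of a subspace $\PG(X)$ is $\dim_{\fq}(U\cap X)$. A linear set of rank $r$ spanning $\Lambda$ is a \emph{subgeometry}.

For $1\le h<r$, the set $L_U$ is \emph{$h$-scattered} \cite{CMPZ} if it spans $\Lambda$ and no $(h-1)$-subspace has weight greater than $h$. Equivalently, $U$ spans $V$ and any $h+1$ vectors of $U$ that are independent over $\fq$ are independent over $\fqn$. It is \emph{maximum $h$-scattered} if, in addition, no $h$-scattered linear set of $\Lambda$ has larger rank.

These two properties depend only on the point set and on the rank $k$. Indeed, they force all points of $L_U$ to have weight one, which means $|L_U|=(q^k-1)/(q-1)$. In that case a subspace has weight $e$ exactly when it contains $(q^e-1)/(q-1)$ points of $L_U$.

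Following Bartoli and Zhou \cite{BZ}, we call $\{i_1,\dots,i_m\}\subseteq\{0,\dots,n-1\}$ a \emph{Moore exponent set} for $q$ and $n$ if $\det\big(\alpha_k^{q^{i_j}}\big)_{k,j}\neq0$ for all $\fq$-independent $\alpha_1,\dots,\alpha_m\in\fqn$. For $\fq$-dependent elements this determinant always vanishes.

\subsection{Additive maps}

The next lemma is familiar from the fundamental theorem of projective geometry; cf.\ \cite[Chapter II]{Artin}. The same comparison of coefficients serves other purposes in the proofs of \cite[Theorem 3.7]{LMPT} and \cite[Theorem 3.2]{NPZZ}.

\begin{lemma}\label{lem:scalar}
Let $W$ be an $\fqn$-space of dimension at least $2$, and let $g\colon W\to W$ be an additive map with $g(w)\in\langle w\rangle$ for all $w\in W$. Then $g$ is the multiplication by an element of $\fqn$.
\end{lemma}

\begin{proof}
Write $g(w)=c_ww$ for $w\in W^*$. If $v,w$ are independent, then $c_vv+c_ww=c_{v+w}(v+w)$ gives $c_v=c_w$. If they are dependent, then $c_v=c_z=c_w$ for any $z\notin\langle v\rangle$.
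\end{proof}

\section{The structure of linear sets of $h$-pseudoregulus type}\label{sec:pseudo}

From now on $h\ge1$, $t,n\ge2$,
\[
\Lambda=\PG(V)=\PG((h+1)t-1,q^n)\qquad\text{and}\qquad s=\frac{q^{nt}-1}{q^n-1}.
\]

\begin{definition}[{\cite[Definition 3.1]{NPZZ}}]\label{def:pseudo}
A linear set $L=L_U$ of rank $nt$ spanning $\Lambda$ is of \emph{$h$-pseudoregulus type} when the following hold.
\begin{itemize}
\item[(a)] There is a family $\mathcal P$ of $s$ pairwise disjoint $h$-subspaces, each of weight $n$.
\item[(b)] There are exactly $h+1$ subspaces $T_1,\dots,T_{h+1}$ of dimension $t-1$ meeting all members of $\mathcal P$. They span $\Lambda$, and $L$ is disjoint from each $K_i=\langle T_k:k\ne i\rangle$.
\end{itemize}
We call $\mathcal P$ an \emph{$h$-pseudoregulus} of $L$, with \emph{transversal spaces} $T_i$.
\end{definition}

Write $T_i=\PG(W_i)$. By dimensions, the $T_i$ span $\Lambda$ if and only if
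\begin{equation}\label{eq:sum}
V=W_1\oplus\dots\oplus W_{h+1},\qquad \dim W_i=t.
\end{equation}
Given such a decomposition, $p_i\colon V\to W_i$ denotes the $i$-th component, so that $K_i=\PG(\ker p_i)$.

\begin{remark}\label{rem:count}
Assume \eqref{eq:sum}, and let $\mathcal P$ be any family of $s$ pairwise disjoint $h$-subspaces, each meeting every $T_i$.
\begin{itemize}
\item[(i)] A $(t-1)$-subspace has $s$ points. So, if it meets all members of $\mathcal P$, it meets each in a single point and is covered by them.
\item[(ii)] If $\PG(X)\in\mathcal P$, then $X=\bigoplus_i(X\cap W_i)$, since $\dim X=h+1$ and no summand is zero. Hence $p_i(X)=X\cap W_i$, a one-dimensional space.
\end{itemize}
\end{remark}

Call $\ff=(f_1,\dots,f_{h+1})$ \emph{admissible} if $f_1=\id_{W_1}$, each $f_i\colon W_1\to W_i$ is a semilinear bijection, and the companion automorphisms $\sigma_1,\dots,\sigma_{h+1}$ are pairwise distinct elements of $\Gal(\fqn:\fq)$. Since $\sigma_1=\id$, the maps $f_2,\dots,f_{h+1}$ are then strictly semilinear. Put
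\[
U_\ff=\{f_1(w)+\dots+f_{h+1}(w): w\in W_1\},\qquad L_\ff=L_{U_\ff},
\]
\[
X_w=\langle f_1(w),\dots,f_{h+1}(w)\rangle,\qquad \mathcal P_\ff=\{\PG(X_w): w\in W_1^*\}.
\]
These are the examples of \cite[Theorem 3.2]{NPZZ}. We verify them for completeness; the proof of the main theorem does not depend on this verification.

\begin{theorem}\label{th:examples}
If $\ff$ is admissible, then $L_\ff$ is of $h$-pseudoregulus type, with $h$-pseudoregulus $\mathcal P_\ff$ and transversal spaces $T_1,\dots,T_{h+1}$.
\end{theorem}

We use the following lemma. Its proof is the argument showing that the kernel of a translation plane is a division ring \cite{Andre}.

\begin{lemma}\label{lem:andre}
In the setting of Remark {\rm\ref{rem:count}}, let $Y$ be an $\fq$-subspace of $V$ with $\dim_{\fq}Y=nt$ and $\dim_{\fq}(Y\cap X)=n$ for all $\PG(X)\in\mathcal P$. Then each $p_i|_Y\colon Y\to W_i$ is either zero or bijective.
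\end{lemma}

\begin{proof}
By counting, the sets $(Y\cap X)^*$ partition $Y^*$. As $|Y|=|W_i|$, we may suppose that $p_i(y)=0$ for some $y\in Y^*$, say $y\in X$. If $v\in Y\setminus X$, then $v$ and $v+y$ lie in different members of $\mathcal P$. By Remark \ref{rem:count}(ii), both members contain $p_i(v)=p_i(v+y)$, so $p_i(v)=0$. Since $Y\setminus X$ generates $Y$ additively, $p_i|_Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:examples}}]
The space $X_w$ depends only on $\langle w\rangle$, and $X_v\cap X_w=0$ when $\langle v\rangle\ne\langle w\rangle$. Moreover,
\[
U_\ff\cap X_w=\Big\{\sum_i\sigma_i(\lambda)f_i(w):\lambda\in\fqn\Big\}
\]
has $\fq$-dimension $n$, and it spans $X_w$ because distinct field automorphisms are linearly independent. So (a) holds and $L_\ff$ spans $\Lambda$. Each $T_i$ meets each $\PG(X_w)$, and $L_\ff\cap K_i=\emptyset$ because $f_i$ is injective.

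Let $\PG(Y)$ be any $(t-1)$-subspace meeting all members of $\mathcal P_\ff$, and choose $i$ with $p_i(Y)\ne0$. By Remark \ref{rem:count}(i) and Lemma \ref{lem:andre}, $p_i|_Y$ is bijective. For $k\ne i$ consider the linear map $g=p_k\circ(p_i|_Y)^{-1}$. Every vector of $Y$ lies in some $X_w$, so $g(f_i(w))\in\langle f_k(w)\rangle$ for all $w$. By Lemma \ref{lem:scalar}, $f_k^{-1}gf_i$ is linear. It is also semilinear with automorphism $\sigma_k^{-1}\sigma_i\neq\id$, so it is zero. Thus $p_k(Y)=0$ for all $k\neq i$, and $Y=W_i$.
\end{proof}

\subsection{The analytic description}

We come to the main theorem, \cite[Theorem 3.6]{NPZZ}.

\begin{theorem}\label{th:main}
Let $L=L_U$ be a linear set of $h$-pseudoregulus type in $\Lambda$, with $h$-pseudoregulus $\mathcal P$ and transversal spaces $T_i=\PG(W_i)$. Then $U=U_\ff$ and $\mathcal P=\mathcal P_\ff$ for an admissible $\ff$. In particular,
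\[
L=\{\langle w+f_2(w)+\dots+f_{h+1}(w)\rangle : w\in W_1^*\},
\]
where the $f_i\colon W_1\to W_i$, $2\le i\le h+1$, are strictly semilinear bijections whose companion automorphisms fix $\fq$ elementwise and are pairwise distinct.
\end{theorem}

\begin{proof}
\emph{Step 1: $U$ is a graph.}
Since $L\cap K_i=\emptyset$, the map $p_i|_U\colon U\to W_i$ is injective, hence bijective because $|U|=q^{nt}=|W_i|$. So the maps
\[
f_i=p_i\circ(p_1|_U)^{-1}\colon W_1\to W_i
\]
are $\fq$-linear bijections, $f_1=\id$, and $U=\{\sum_if_i(w):w\in W_1\}$.

\smallskip
\emph{Step 2: each $f_i$ is semilinear.}
Let $w\in W_1^*$. By Remark \ref{rem:count}, there is $\PG(X)\in\mathcal P$ with $X\cap W_1=\langle w\rangle$, and every $p_i$ maps $U\cap X$ into the one-dimensional space $X\cap W_i$. Both sets have $q^n$ elements and $p_i|_U$ is injective, so $p_i(U\cap X)=X\cap W_i$. Hence
\begin{equation}\label{eq:points}
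f_i(\langle w\rangle)=X\cap W_i=\langle f_i(w)\rangle .
\end{equation}
For a fixed $\lambda\in\fqn$, Lemma \ref{lem:scalar} therefore applies to the additive map $f_i(w)\mapsto f_i(\lambda w)$ of $W_i$. It gives $\sigma_i(\lambda)\in\fqn$ such that
\[
f_i(\lambda w)=\sigma_i(\lambda)f_i(w)\qquad\text{for all }w\in W_1 .
\]
This identity shows that $\sigma_i$ is additive, multiplicative and trivial on $\fq$. Thus $\sigma_i\in\Gal(\fqn:\fq)$. Also $X=X_w$ by \eqref{eq:points}, so $\mathcal P=\mathcal P_\ff$.

\smallskip
\emph{Step 3: the $\sigma_i$ are distinct.}
If $\sigma_i=\sigma_k$ with $i\ne k$, then $p_k-f_kf_i^{-1}p_i$ is an $\fqn$-linear map on $V$. It vanishes on $U$ and is the identity on $W_k$, which is impossible because $U$ spans $V$.
\end{proof}

\begin{remark}\label{rem:coord}
Identifying each $W_i$ linearly with $\fqnt$ gives the form
\[
L=\{\langle(x,f_2(x),\dots,f_{h+1}(x))\rangle: x\in\fqnt^*\}
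\]
used in \cite{NPZZ}. Alternatively, write $\sigma_j(\lambda)=\lambda^{q^{i_j}}$ with $0\le i_j<n$, and let $I_\ff=\{i_1=0,i_2,\dots,i_{h+1}\}$. Take a basis of $W_1$, and its image under $f_j$ as a basis of $W_j$. Then $V=(\fqn^t)^{h+1}$ and
\begin{equation}\label{eq:normal}
U_\ff=\{(x^{q^{i_1}},\dots,x^{q^{i_{h+1}}}):x\in\fqn^t\},
\end{equation}
with powers taken coordinatewise. So $I_\ff$ determines $L_\ff$ up to a projectivity.
\end{remark}

\begin{remark}\label{rem:weaker}
The proof of Theorem \ref{th:main} does not use the word ``exactly'' in Definition \ref{def:pseudo}(b). The condition $L\cap K_i=\emptyset$ serves only to make $p_i|_U$ bijective, and this also follows from Lemma \ref{lem:andre}, since $U$ spans $V$. In view of Theorem \ref{th:examples}, condition (b) can therefore be replaced by: \emph{$\Lambda$ is spanned by $h+1$ subspaces of dimension $t-1$, each meeting all members of $\mathcal P$.}
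\end{remark}

\subsection{Recovering the Desarguesian spread}

Let $\Sigma=L_S$ be a subgeometry of $\PG(E)=\PG(nt-1,q^n)$. The collineations fixing $\Sigma$ pointwise form a cyclic group $G$ of order $n$. If the $G$-orbit of a $(t-1)$-subspace $\Theta$ spans $\PG(E)$, then
\[
\mathcal D(\Theta)=\{\langle P^\gamma:\gamma\in G\rangle\cap\Sigma : P\in\Theta\}
\]
is a \emph{Desarguesian spread} of $\Sigma$, and the members of that orbit are its \emph{director spaces} \cite{Segre}.

Suppose that $E=V\oplus H$, and let $p\colon E\to V$ be the projection with kernel $H$. If $\Gamma=\PG(H)$ is disjoint from $\Sigma$, then $L_{p(S)}$ is the projection of $\Sigma$ from $\Gamma$ to $\Lambda$. The next statement is \cite[Theorem 3.8]{NPZZ}, which is the principal step of the proof given there.

\begin{corollary}\label{cor:proj}
In Theorem {\rm\ref{th:main}}, suppose that $U=p(S)$. Then the set $\mathcal D=\{\langle\Gamma,\pi\rangle\cap\Sigma:\pi\in\mathcal P\}$ is a Desarguesian spread of $\Sigma$, with director spaces $\Theta_0,\dots,\Theta_{n-1}$ such that
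\[
\Gamma=\langle\Theta_i:i\notin I_\ff\rangle,\qquad T_j=\langle\Gamma,\Theta_{i_j}\rangle\cap\Lambda\quad(1\le j\le h+1).
\]
\end{corollary}

\begin{proof}
Take $U$ as in \eqref{eq:normal}, and consider the standard model (see e.g.\ \cite[Section 3]{CMPSS})
\[
E'=(\fqn^t)^n,\qquad S'=\{(x,x^q,\dots,x^{q^{n-1}}):x\in\fqn^t\}.
\]
By the independence of automorphisms, $S'$ spans $E'$. Number the blocks of $E'$ from $0$ to $n-1$, and let $p'\colon E'\to V$ retain the blocks $i_1,\dots,i_{h+1}$.

Both $p|_S$ and $p'|_{S'}$ are $\fq$-isomorphisms onto $U$, and $\fq$-bases of $S$ and $S'$ are bases of $E$ and $E'$. Hence $(p'|_{S'})^{-1}\circ p|_S$ extends to a linear isomorphism $\varphi\colon E\to E'$ with $p'\varphi=p$. We use it to identify $(E,S,p)$ with $(E',S',p')$.

Now $G$ is generated by $(x_0,\dots,x_{n-1})\mapsto(x_{n-1}^q,x_0^q,\dots,x_{n-2}^q)$, which permutes cyclically the subspaces $\Theta_0,\dots,\Theta_{n-1}$ defined by the blocks. We have
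\[
S\cap p^{-1}(X_w)=\{(x,x^q,\dots,x^{q^{n-1}}):x\in\langle w\rangle\},
\]
so $\mathcal D=\mathcal D(\Theta_0)$. Finally, $H=\ker p$ is the sum of the blocks with index outside $I_\ff$, and $p^{-1}(W_j)$ is the sum of $H$ and the block $i_j$.
\end{proof}

\section{The maximum $h$-scattered case}\label{sec:scatt}

The following characterization is \cite[Theorem 4.1]{NPZZ}. It is derived there from the direct sum theorem and the rank bound of \cite{CMPZ}, together with the correspondence between Moore exponent sets, MRD-codes and scattered linear sets.

\begin{theorem}\label{th:moore}
Let $L$ be a linear set of $h$-pseudoregulus type in $\Lambda$, equivalent to $L_\ff$ with $\ff$ admissible. Then $L$ is maximum $h$-scattered precisely when $I_\ff$ is a Moore exponent set for $q$ and $n$.
\end{theorem}

We replace those ingredients by one lemma. It is a symmetric form of the known description of $h$-scattered subspaces by the absence of relations of low rank. See Giannoni and Neri \cite[Section 2]{GN}, who use that description for a short proof of the direct sum theorem.

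\begin{lemma}\label{lem:swap}
Let $U$ be an $\fq$-subspace of an $\fqn$-space, and let $1\le m\le\min\{n,\dim_{\fq}U\}$. The following are equivalent.
\begin{itemize}
\item[(i)] Any $m$ vectors of $U$ that are independent over $\fq$ are independent over $\fqn$.
\item[(ii)] For all $\fq$-independent $c_1,\dots,c_m\in\fqn$, the map $(u_1,\dots,u_m)\mapsto\sum_kc_ku_k$ is injective on $U^m$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the tensors $\sum_{k=1}^mc_k\otimes u_k$ in $\fqn\otimes_{\fq}U$. Each can be written in this form with $\fq$-independent $u_k$, by expanding the second factors in a basis of an $m$-dimensional $\fq$-subspace of $U$ containing them. It is then zero exactly when all the $c_k$ vanish. So (i) says that the map $c\otimes u\mapsto cu$ annihilates no non-zero tensor of this form. Exchanging the roles of the two factors, we see that (ii) says the same.
\end{proof}

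\begin{proof}[Proof of Theorem {\rm\ref{th:moore}}]
We may take $L=L_\ff$. Put $m=h+1$; then $m\le n$, as the $\sigma_j$ are distinct. The set $L_\ff$ is $h$-scattered if and only if $U_\ff$ satisfies the conditions of Lemma \ref{lem:swap}.

Let $u_k=\sum_jf_j(w_k)$ with $w_1,\dots,w_m\in W_1$. Applying $f_j^{-1}p_j$ for each $j$, we find that $\sum_kc_ku_k=0$ is equivalent to the square system
\[
\sum_{k=1}^{m}\sigma_j^{-1}(c_k)\,w_k=0\qquad(1\le j\le m).
\]
Hence (ii) holds for $U_\ff$ if and only if $\det\big(\sigma_j^{-1}(c_k)\big)_{j,k}\ne0$ for all $\fq$-independent $c_1,\dots,c_m$. This condition does not involve $t$, and its derivation is also valid for $t=1$. So $U_\ff$ satisfies (i) if and only if
\[
\{(\sigma_1(\alpha),\dots,\sigma_{m}(\alpha)):\alpha\in\fqn\}\subseteq\fqn^{m}
\]
does. For this subspace, (i) is the definition of $I_\ff$ being a Moore exponent set.

Finally, if $L_{U'}$ is any $h$-scattered linear set of $\Lambda$, then (ii) gives $m\dim_{\fq}U'\le\dim_{\fq}V=mnt$. So an $h$-scattered linear set of rank $nt$ is maximum.
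\end{proof}

\begin{remark}
Suppose that $I_\ff=\{0,d,\dots,hd\}$ modulo $n$. By Remark \ref{rem:coord}, $L_\ff$ is equivalent to $\{\langle(x,x^{q^d},\dots,x^{q^{hd}})\rangle:x\in\fqnt^*\}$. If $I_\ff$ is a Moore exponent set, then $\gcd(d,n)=1$: otherwise $1$ and an element of $\mathbb F_{q^{\gcd(d,n)}}\setminus\fq$ would give proportional rows in the determinant. The asymptotic classification \cite[Theorem 4.5]{NPZZ} thus follows, as it does there, from Theorem \ref{th:moore} and the results of \cite{BZ} forcing Moore exponent sets to be arithmetic progressions for large $n$. We do not simplify those results, nor do we revisit the inequivalence statement in \cite[Corollary 4.4]{NPZZ}.
\end{remark}

\end{document}
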